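\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\def\La{\Lambda}
\def\Z{\mathbb Z}
\def\K{\mathbb K}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\fa{\mathfrak a}

\begin{document}

\title{Complete peak spectrum of quantum correlations in integrable billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all leading peaks in the correlation function of the quantum wave vector spectrum, with their heights and line shapes, for every integrable polygon and for the circle. For the circle and for rectangles with irrational squared aspect ratio, we prove that these peaks lie exactly at the classical Liouvillian eigenmodes, as proposed by Lu, Zeng, and Sridhar. For all other integrable polygons, including the square and the equilateral triangle, the peaks form a dense set, and the additional peaks have the same order of magnitude as the classical ones. They are the Liouvillian eigenmodes of an infinite family of coincidence tori. For the square and the triangles their heights are explicit Euler products.
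\end{abstract}

\maketitle

\section{Introduction}

The wave vector spectrum of a billiard and the spectrum of its classical Liouville operator are in general different sets. Lu, Zeng, and Sridhar (LZS) \cite{LZS} proposed that for integrable billiards the second can be read from the first: the auto-correlation of the density of states (DOS), taken without unfolding, should peak at the classical eigenmodes. Their evidence was the diagonal approximation \cite{Berry} and numerical data. For the equilateral triangle they also saw small peaks at other places. They attributed this fine structure to unequal multiplicities of periodic orbit (PO) lengths, and did not determine its positions or size.

A related appearance of quantum levels in sums over POs was derived by Bogomolny \cite{Bog} for generic integrable systems. Rigorous work has treated the almost periodic fluctuations of the counting function \cite{HB,BL} and correlations at distances of a few mean level spacings \cite{EMM,KMW}. The square was studied on the latter scale in Ref.~\cite{CK}. The peaks considered here are separated from the origin by a number of levels that grows with the wave vector.

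For the square, the problem amounts to summing $r(n)^2e^{is\sqrt n}$, where $r(n)$ counts representations as a sum of two squares. The numbers $r(n)^2$ are the coefficients of a Dirichlet series of degree four, whose standard resonance \cite{KP} occurs for the phase $n^{1/4}$. For the phase $n^{1/2}$ the functional equation only returns a sum of the same kind. Such sums are known to be tied to fourth moments of zeta functions \cite{Ivic}. Our argument borrows its outline from Ingham's mean value method \cite{Ingham}, and our Euler factors are relatives of those in Heap's twisted moment \cite{Heap}. We have not found the resulting peak spectrum in the literature.

We prove three results. The first is an exact formula for the high-energy correlation, which for the circle corrects the diagonal approximation. The second establishes the LZS duality, with heights and line shapes, for the circle and for irrational rectangles. The third is the main one. It shows that the duality misses a dense set of leading peaks in every other integrable polygon, and gives the duality that holds instead.

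Section II defines the correlation, and Sec.~III the classical eigenmodes and the coincidence tori. The three results are proved in Secs.~IV, V, and VI. Section VII contains remarks, and two auxiliary derivations are given in the Appendices.

\section{Quantum eigenvalues and correlations}

Consider a billiard of area $A$ with Dirichlet (DBC) or Neumann (NBC) condition on the whole boundary. Let $N(k)$ count its wave vectors and put $\delta N(k)=N(k)-Ak^2/4\pi=O(1+k)$. With the Lorentzian $P_\eps(u)=\eps/[\pi(u^2+\eps^2)]$, the fluctuation of the smoothed DOS is
\be
\delta\rho_\eps(k)=\int_0^\infty P_\eps'(k-u)\,\delta N(u)\,du .
\ee
This is the quantity used by LZS, integrated by parts so that it converges. Subtracting the perimeter term as well would change it by $O(1)$ and would affect none of the results.

Put $F(k)=k^{-1/2}\delta\rho_\eps(k)$. For a bounded weight $w\ge0$ on $[-1,1]$ with integral one, and $\Delta\le K/2$, define
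\be
C_{K,\Delta}(s)=\int w(t)F(K+t\Delta)F(K+t\Delta+s)\,dt,\qquad
C_\eps(s)=\lim_{\Delta\to\infty}C_{K,\Delta}(s).
\ee
Throughout, $0<\eps\le1/2$, $z=2\eps-is$, and $s$ lies in a fixed interval $J=[s_1,s_2]\subset(0,\infty)$. We put $J'=[s_1/2,2s_2]$. We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ when both $X\lesssim Y$ and $Y\lesssim X$. Constants may depend on the billiard, on $J$, on $w$, and on an arbitrarily small exponent $\eta>0$ where one appears.

\emph{Polygonal billiards.} The integrable polygons are the rectangles and the equilateral, right isosceles, and $30^\circ$--$60^\circ$--$90^\circ$ triangles. Reflections in the sides generate a group $\La\rtimes G$, where $\La\subset\mathbb C$ is a lattice and $G$ is a finite point group. The cell area is $|\La|=|G|A$. We take the real axis as a mirror, so that $\overline\La=\La$. The eigenfunctions are symmetrized or antisymmetrized plane waves with wave vectors in
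\[
\La^*=\{v:\ \Re(v\bar x)\in2\pi\Z\ \text{ for all }x\in\La\}.
\]
A rectangle with sides $a,b$ is called \emph{irrational} if $b^2/a^2$ is irrational. All other integrable polygons are called \emph{arithmetic}.

\emph{Circle billiard.} The radius is one. The wave vectors $k_{mn}$, with $m\in\Z$ and $n\ge1$, are the zeros of $J_{|m|}$ or $J'_{|m|}$. The radial action is
\be
I(u,m)=\frac u\pi(\sin\alpha-\alpha\cos\alpha),\qquad m=u\cos\alpha,\quad 0<\alpha<\pi .
\label{action}
\ee

\section{Classical eigenmodes and coincidence tori in Liouvillian dynamics}

\emph{Polygonal billiards.} For free motion on a torus $\mathbb C/\La'$, the trace of the evolution operator at length $l$, averaged over directions, is $\sum_{v\in\La'^*}J_0(|v|l)$. Its Laplace transform is singular at $z=\pm i|v|$. For $\La'=\La$ these points are the classical eigenmodes of LZS. We refer to an eigenmode by its frequency $|v|$.

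A complex number $R$ of modulus one is a \emph{coincidence rotation} if
\be
\La_R=\La\cap R^{-1}\La
\ee
has finite index $q_R$ in $\La$. These lattices are familiar in crystallography \cite{PBR}. The coincidence torus $\mathbb C/\La_R$ is a $q_R$-fold cover of $\mathbb C/\La$, and $\La_R^*=\La^*+R^{-1}\La^*$. Let $d_R(\sigma)$ be the number of $v\in\La_R^*$ with $|v|=\sigma$. Define
\be
\Sigma=\{\sigma>0:\ d_R(\sigma)>0\text{ for some }R\},\qquad
h_T(\sigma)=\sum_{q_R\le T}\frac{d_R(\sigma)}{q_R}.
\label{hT}
\ee
For an irrational rectangle only $R=\pm1$ occur, so $\Sigma$ is the classical spectrum. For an arithmetic polygon the coincidence rotations are dense on the unit circle, as will be seen in Sec.~VI. Since $\Sigma$ contains every nonzero $|v-R^{-1}v|$ with $v\in\La^*$, it is then dense in $(0,\infty)$.

\emph{Circle billiard.} The POs with $j$ bounces and winding number $l$ have $\alpha=\pi l/j$ and length $L=2j\sin\alpha$. The classical trace of LZS is
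\be
\delta g(z)=8\sum_{0<l<j}\frac{\sin^4\alpha}{L}\,e^{-zL}.
\label{dg}
\ee
Their discrete eigenmodes have the frequencies $\gamma_{mn}$ defined by $I(\gamma_{mn},|m|)=n$, with $m\in\Z$ and $n\ge1$.

\section{Derivation of quantum correlations}

Let $\cP$ be the set of pairs $(x,y)\in\La^2$ with $|x|=|y|>0$.

\textbf{Result 1.} \emph{The limit $C_\eps(s)$ exists and does not depend on $K$, on $w$, or on the boundary condition. For polygons and for the circle, respectively,}
\begin{align}
C_\eps(s)&=\frac{A^2}{4\pi^3}\,\Re\sum_{(x,y)\in\cP}\frac{e^{-z|x|}}{|x|},\label{Cpoly}\\
C_\eps(s)&=\frac1\pi\,\Re\Big[\delta g(z)+\ln(1-e^{-4z})-\tfrac13\ln(1+e^{-12z})\Big].\label{Ccir}
\end{align}
\emph{For an arithmetic polygon, smooth $w$, and fixed $\eta>0$, one has $C_{K,\Delta}=C_\eps+o(\eps^{-1/2})$ as $\eps\to0$, uniformly for $\Delta\ge\eps^{-1-\eta}$.}

Equation (\ref{Cpoly}) is of a standard type \cite{HB,BL}, and we derive it to control the errors.

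\emph{Polygonal billiards.} By the character formula, $N(k)$ is the average over $G$, with signs for DBC, of the number of fixed vectors $v\in\La^*$ with $|v|\le k$. A nontrivial rotation fixes only $v=0$. A reflection fixes a one-dimensional lattice, whose contribution to $\delta\rho_\eps$ has mean square $O(1/\eps)$ on unit intervals.

The identity gives the spectrum of the torus. Put $\zeta=k+i\eps$ and note that
\[
P_\eps(k-u)+P_\eps(k+u)=\frac2\pi\Im\frac{\zeta}{u^2-\zeta^2}.
\]
The method of images for the Green function shows that the identity contributes
\[
\frac A{2\pi}\Re\Big[\zeta\sum_{x\in\La\setminus0}H_0^{(1)}(\zeta|x|)\Big]+O(1).
\]
Replacing the Hankel function by its leading asymptotic term, and $\sqrt\zeta$ by $\sqrt k$, costs $O((k\eps)^{-1/2})$. Thus $F=F_0+E$, where
\be
F_0(k)=\frac{A}{\sqrt{2\pi^3}}\,\Re\sum_{x\in\La\setminus0}|x|^{-1/2}e^{(ik-\eps)|x|-i\pi/4}
\ee
and $E$ has mean square $O(1/K\eps)$ in the window. The series converges absolutely. By the Riemann--Lebesgue lemma only equal lengths survive as $\Delta\to\infty$, which gives Eq.~(\ref{Cpoly}).

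In the arithmetic case the squared lengths are integer multiples of a constant. Distinct lengths below $\eps^{-1-\eta/2}$ therefore differ by $\gtrsim\eps^{1+\eta/2}$, and longer ones are exponentially damped. For smooth $w$ the off-diagonal terms are then $O(1)$. By Eq.~(\ref{rbounds}) below, $F_0$ has mean square $O(\eps^{-1}\ln\eps^{-1})$. Since $1/K\eps\le\eps^\eta$, the Cauchy--Schwarz inequality bounds the effect of $E$ by $o(\eps^{-1/2})$.

\emph{Circle billiard.} Appendix A justifies the usual trace formula \cite{BB} in the form $F=F_0+o(1)$ for fixed $\eps$, with
\be
F_0(k)=2\sqrt{\frac2\pi}\,\Re\sum_{0<l<j}(\pm i)^j\,\frac{\sin^2\alpha}{\sqrt L}\,e^{(ik-\eps)L+i\pi/4}.
\label{Fcir}
\ee
The upper sign is for DBC. This series also converges absolutely, because for $j\ge2l$ one has $L\ge4l$ and $\sum_{j\ge 2l}\sin^2(\pi l/j)\lesssim l$. Hence
\be
C_\eps(s)=\frac4\pi\,\Re\sum_L\frac{e^{-zL}}L\Big|\sum_{(j,l)\text{ of length }L}(\pm i)^j\sin^2\alpha\Big|^2 .
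\ee

Apart from time reversal $l\to j-l$, two orbits have equal lengths only if the sines of two different rational angles in $(0,\pi/2]$ have a rational ratio. By Conway and Jones \cite{CJ}, the only rational linear relation among $1$ and two distinct irrational cosines of rational angles in $(0,\pi/2)$ is $\cos(\pi/5)-\cos(2\pi/5)=1/2$. So both sines must be rational, and the angles are $\pi/6$ and $\pi/2$. The same exception is known for pseudo-integrable triangles \cite{BGS}.

It follows that the inner square equals twice the sum of $\sin^4\alpha$ over the orbits of length $L$, with two corrections. The diameter orbits, of length $4t$ for $t=1,2,\dots$, are their own time reverses and require a correction $-1$. At length $12t$ the hexagon orbits $(12t,2t)$ and $(12t,10t)$ have total amplitude $1/2$, while the diameter orbit $(6t,3t)$ has amplitude $(-1)^t$. Their cross term is $(-1)^t$. Summing over $t$ gives Eq.~(\ref{Ccir}).

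\section{Peaks at the classical eigenmodes}

All leading peaks have the line shape
\be
f(\tau)=\Re\frac{e^{i\pi/4}}{\sqrt{1-i\tau}}=\left[\frac{\sqrt{1+\tau^2}-\tau}{2(1+\tau^2)}\right]^{1/2}
\ee
or its mirror image. It is positive and tends to zero as $\tau\to\pm\infty$.

\textbf{Result 2.} \emph{Uniformly for $s\in J$, an irrational rectangle and the circle satisfy, respectively,}
\begin{align}
C_\eps(s)&=\frac A{4\pi^2}\sum_{\sigma\in\Sigma\cap J'}\frac{d_1(\sigma)}{\sqrt{\eps\sigma}}\,f\Big(\frac{s-\sigma}{2\eps}\Big)+O(\ln\eps^{-1}),\label{R2a}\\
C_\eps(s)&=\frac2\pi\sum_{\gamma_{mn}\in J'}\frac{1-m^2/\gamma_{mn}^2}{\sqrt{\eps\gamma_{mn}}}\,f\Big(\frac{\gamma_{mn}-s}{2\eps}\Big)+O(\ln\eps^{-1}).\label{R2b}
\end{align}

We start with one length scale $T\ge1$. Let $W$ be supported in $[1/2,2]$, with bounded derivatives up to order ten. Poisson summation over any lattice $\La'$ gives
\be
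\sum_{x\in\La'}W(|x|/T)e^{is|x|}=\frac1{|\La'|}\sum_{v\in\La'^*}\Phi(|v|),\qquad
\Phi(\sigma)=2\pi\int W(r/T)e^{isr}J_0(\sigma r)\,r\,dr .
\label{poisson}
\ee
For $\sigma\notin J'$, integration by parts in the plane gives $\Phi=O(T^{-6}(1+\sigma)^{-6})$. For $\sigma\in J'$, the expansion of $J_0$ gives
\be
\Phi(\sigma)=\sqrt{\frac{2\pi}\sigma}\,e^{i\pi/4}\!\int W(r/T)e^{i(s-\sigma)r}\sqrt r\,dr+O(T^{1/2}),\qquad
|\Phi(\sigma)|\lesssim\frac{T^{3/2}}{(1+T|s-\sigma|)^2}.
\label{Phi}
\ee
Choose a smooth partition $\sum_T\psi(r/T)=1$, with $T$ running over powers of two. Then
\be
\frac{e^{-zr}}r=\sum_T\frac1T\,W_T(r/T)e^{isr},\qquad W_T(u)=\frac{\psi(u)}u\,e^{-2\eps Tu}.
\label{dyadic}
\ee
The first ten derivatives of $W_T$ are $O(e^{-\eps T/2})$. Let $\Phi_T$ correspond to $W_T$. Using $\int_0^\infty r^{-1/2}e^{-(z+i\sigma)r}dr=\sqrt{\pi/(z+i\sigma)}$, we obtain
\be
\Re\sum_{T\ge1}\frac{\Phi_T(\sigma)}T=\frac\pi{\sqrt{\eps\sigma}}\,f\Big(\frac{s-\sigma}{2\eps}\Big)+O(1).
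\label{shape}
\ee

\emph{Rectangle billiard.} In the irrational case each length has multiplicity four, or two on the axes. The sum in Eq.~(\ref{Cpoly}) is therefore
\[
4\sum_{x\ne0}\frac{e^{-z|x|}}{|x|}+\frac2a\ln(1-e^{-2az})+\frac2b\ln(1-e^{-2bz}).
\]
Equations (\ref{poisson})--(\ref{shape}) with $|\La|=4A$ give Eq.~(\ref{R2a}).

\emph{Circle billiard.} Insert into Eq.~(\ref{dg}) smooth dyadic cutoffs $\psi(L/T)$ and $b_\delta(\alpha)$, the latter supported where $\sin\alpha\asymp\delta$. Apply Poisson summation in $(j,l)$ to each piece. Since $dj\,dl=L\,dL\,d\alpha/(4\pi\sin^2\alpha)$, the term $(m,n)\in\Z^2$ is
\be
\frac2\pi\iint\psi(L/T)\,b_\delta(\alpha)\sin^2\alpha\;e^{-(z+i\omega)L}\,dL\,d\alpha,\qquad
\omega=\frac{m\alpha+n\pi}{\sin\alpha}.
\ee

By the symmetry $\alpha\to\pi-\alpha$, $(m,n)\to(-m,m+n)$, it suffices to estimate the pieces with $\alpha\le3\pi/4$. In the variables $L/T$ and $\alpha/\delta$, the gradient of the phase has size $T(|s-\omega|+|m-\omega\cos\alpha|)$. For $(m,n)$ outside a fixed finite set this is $\asymp T(|m|+|n|/\delta)$, and the higher derivatives are no larger. Three integrations by parts bound the term by $\delta^3T^{-2}(|m|+|n|)^{-3}$, which is summable over all the indices. Reassembling the remaining terms gives
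\be
\delta g(z)=\frac2\pi\sum_{(m,n)\text{ in a finite set}}\int_0^\pi\frac{\sin^2\alpha\,d\alpha}{z+i\omega(\alpha)}+O(1).
\ee

Each integral is the Cauchy transform of the distribution of $\omega$ under $\sin^2\alpha\,d\alpha$. It is bounded wherever that distribution has a H\"older continuous density. At an endpoint either $\omega$ is infinite, or it is stationary and the density vanishes like a square root. So only interior critical points matter.

At a critical point with $\omega=\gamma>0$ one has $m=\gamma\cos\alpha$ and $I(\gamma,m)=n$. Since $I(u,-m)=I(u,m)+m$, these critical values are exactly the $\gamma_{mn}$, after relabeling $n$ for negative $m$. Also $\omega''=\gamma$ there, because $\omega\sin\alpha$ is linear in $\alpha$. Near $\gamma$ the density is thus $\sin^2\alpha\,\sqrt{2/\gamma}\,(\omega-\gamma)_+^{-1/2}$ plus a H\"older continuous function. The contribution to $\delta g$ is
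\[
2\sqrt{2/\gamma}\,(1-m^2/\gamma^2)\,e^{-i\pi/4}(z+i\gamma)^{-1/2}+O(1).
\]
Inserting this in Eq.~(\ref{Ccir}) gives Eq.~(\ref{R2b}).

\emph{For these billiards the peaks of order $\eps^{-1/2}$ are therefore exactly the classical eigenmodes.} The error term cannot be reduced. For example, the hexagon--diameter interference gives $C_\eps(\pi/12)=(3\pi)^{-1}\ln\eps^{-1}+O(1)$.

\section{Correspondence between fine structure and coincidence tori}

\textbf{Result 3.} \emph{For every arithmetic polygon the limit}
\be
h(\sigma)=\lim_{T\to\infty}\frac{h_T(\sigma)}{\ln^2T}
\label{h}
\ee
\emph{exists, and it is positive exactly on the dense set $\Sigma$. There are finite sets $\Sigma_Y$ increasing to $\Sigma\cap J'$ such that}
\be
\lim_{Y\to\infty}\limsup_{\eps\to0}\,\sup_{s\in J}\left|\frac{\sqrt\eps\,C_\eps(s)}{\ln^2\eps}-\frac A{2\pi^2|G|}\sum_{\sigma\in\Sigma_Y}\frac{h(\sigma)}{\sqrt\sigma}\,f\Big(\frac{s-\sigma}{2\eps}\Big)\right|=0 .
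\label{main}
\ee
\emph{In particular, for every $s>0$ and real $\tau$,}
\be
\lim_{\eps\to0}\frac{\sqrt\eps\,C_\eps(s+2\eps\tau)}{\ln^2\eps}=\frac A{2\pi^2|G|}\,\frac{h(s)}{\sqrt s}\,f(\tau).
\ee

By Result 1, the same holds for $C_{K,\Delta}$ with a smooth window and $\Delta\ge\eps^{-1-\eta}$. The width $\eps$ may thus be as small as $K^{-1+\eta}$, which is almost the mean level spacing. The claims about $h$ are proved in Appendix B. Here we prove Eq.~(\ref{main}).

\emph{Pairs of equal length.} Rescale so that $\La\subset\cO=\Z[\theta]$, where $\theta=i\sqrt D$ and $D$ is a positive integer. Put $\K=\mathbb Q(\theta)$. Fix a multiple $M$ of $2D$ with $M\cO\subset\La$. Call $\beta=m+n\theta\in\cO$ primitive if $\gcd(m,n)=1$.

The coincidence rotations are the elements of $\K$ of modulus one. Each is $R=\bar\beta/\beta$ for a primitive $\beta$, unique up to sign. Indeed, one can take $\beta$ proportional to $1+\bar R$, or $\beta=\theta$ if $R=-1$. In particular they are dense. We have
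\be
\La_R=\beta\fa_\beta,\qquad \fa_\beta=\{u\in\K:\ u\beta\in\La,\ u\bar\beta\in\La\}.
\ee
If $u\in\fa_\beta$, then $2mu$ and $2n\theta u$ lie in $\cO$, and hence so does $2Du$. Therefore
\[
M\cO\subset\fa_\beta\subset M^{-1}\cO .
\]
It follows that $\fa_\beta$ depends only on $\beta$ modulo $M^2$, and that $q_R\asymp|\beta|^2$. It also follows that $\fa_\beta^*\subset\kappa\cO$ with $\kappa=2\pi/(MD)$. So every $v\in\La_R^*=\bar\beta^{-1}\fa_\beta^*$ has
\be
|v|=\kappa\sqrt{n/q},\qquad q=|\beta|^2,
\label{nq}
\ee
where $n$ is the norm of an element of $\cO$.

For $(x,y)\in\cP$, write $y/x=\bar\beta/\beta$, and write $x/\beta$ as a positive rational multiple of a primitive $\beta'$. This gives the two-to-one parametrization
\be
x=cg\,\beta\beta',\qquad y=cg\,\bar\beta\beta',\qquad g=1,2,\dots
\label{param}
\ee
Here $c\in M^{-1}\Z\cap(0,M]$ is the least positive number with $c\beta'\in\fa_\beta$. It depends only on $\beta$ and $\beta'$ modulo $M^2$. Since $\bar y/x=\bar\beta'/\beta'$, the involution $y\to\bar y$ of $\cP$ exchanges $\beta$ and $\beta'$ up to sign.

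Let $r(n)$ now denote the number of ideals of $\K$ of norm $n$. At most $6r(n)$ elements of $\cO$ have norm $n$. We use the bounds
\be
\sum_{n\le X}r(n)^2\lesssim X\ln2X,\qquad
\sum_{j\le T}\frac{r(bj)^2}j\lesssim b^\eta\ln^2T,\qquad
r(j)\le r(b^2j)\lesssim b^\eta r(j)
\label{rbounds}
\ee
for integers $b\geq1$ and $T\ge2$. The first is classical. The other two follow from the values at prime powers. In the second, the Euler product over $p\le T$ with $p\nmid b$ is $O(\ln^2T)$, and a prime power $p^e$ exactly dividing $b$ contributes $O((e+1)^2)$.

\emph{Decomposition at one scale.} With $W$ as in Sec.~V, put
\be
S=\sum_{(x,y)\in\cP}W(|x|/T)e^{is|x|}.
\ee
Let $S_1$ be the part with $|\beta|^2\le T$. Let $S_2$ be the part where both $|\beta|^2$ and $|\beta'|^2$ are at most $T$, and $S_3$ the part where both exceed $T$. The involution gives
\be
S=2S_1-S_2+S_3 .
\ee
All the estimates below are uniform in $s$ and $W$, and $0<\delta<1/2$ is an auxiliary constant.

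\emph{The coincidence sum.} Applying Eq.~(\ref{poisson}) to each $\La_R$ gives
\be
S_1=\frac1{|\La|}\sum_{R:\,|\beta|^2\le T}\frac1{q_R}\sum_{v\in\La_R^*}\Phi(|v|).
\ee
The terms with $|v|\notin J'$ are negligible. For the others $n\asymp q$ in Eq.~(\ref{nq}), and the terms with given $n$ and $q$ total at most a constant times
\be
T^{3/2}\,\frac{r(q)r(n)}q\,\big(1+T|s-\kappa\sqrt{n/q}|\big)^{-2}.
\label{term}
\ee
Write $n/q=n_0/q_0$ in lowest terms, and let $\Sigma_Y$ consist of the $\sigma\in\Sigma\cap J'$ with $q_0\le Y$. Because $q_R\asymp|\beta|^2$, Eq.~(\ref{h}) shows that each $\sigma\in\Sigma_Y$ has weight $(h(\sigma)+o(1))\ln^2T/|\La|$ in $S_1$. We bound the other terms in two ranges.

First let $T^{1-\delta}<q\le T$. When either $n$ or $q$ is fixed, the values $\sqrt{n/q}$ are spaced by $\gtrsim1/T$, so the last factor of Eq.~(\ref{term}) has bounded sum. Using $r(q)r(n)\le r(q)^2+r(n)^2$ and Eq.~(\ref{rbounds}), this range contributes
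\[
\lesssim T^{3/2}(\delta\ln^2T+\ln T).
\]

Next let $q\le T^{1-\delta}$ and $q_0>Y$. By Eq.~(\ref{rbounds}) and the Cauchy--Schwarz inequality, one fraction has total weight
\[
\sum_{j\le T}\frac{r(jq_0)r(jn_0)}{jq_0}\lesssim q_0^{-1+\eta}\ln^2T .
\]
Distinct fractions with $q_0\asymp Q$ are spaced by $\gtrsim Q^{-2}$, so the last factor of Eq.~(\ref{term}) sums to $O(1+Q^2/T)$. We take $\eta=1/2$ for the first of these two terms and $\eta=\delta$ for the second. Summing over dyadic $Q$ between $Y$ and $T^{1-\delta}$ gives
\[
T^{3/2}\ln^2T\,\big[O(Y^{-1/2})+O_\delta(T^{-\delta^2})\big].
\]

\emph{The overlap sums.} We now show that $S_2$ and $S_3$ are $o(T^{3/2}\ln^2T)$. Fix $\beta$ and $\beta'$ modulo $M^2$, which fixes $c$. Split into dyadic boxes $g\asymp U$, $q=|\beta|^2\asymp Q$, $q'=|\beta'|^2\asymp Q'$. Only boxes with $U^2QQ'\asymp T^2$ contribute. In both sums $Q,Q'\lesssim T$, and by symmetry we may assume $Q\le Q'$. Then
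\be
T/U^2\lesssim Q\lesssim T/U .
\label{range}
\ee

By Mellin inversion, $W(\ell/T)e^{is\ell}=\int m(t)\ell^{it}dt$. The second derivative test gives $m(t)=O(T^{-1/2})$ on a range $t\asymp T$. Outside that range, integration by parts gives $m(t)=O((T+|t|)^{-6})$. Up to a negligible error, a box therefore contributes
\be
B\lesssim T^{-1/2}\int_{t\asymp T}|Z(t)X(t)X'(t)|\,dt,
\ee
where
\[
Z=\sum_{g\asymp U}g^{it},\qquad X=\sum_{q\asymp Q}a_q\,q^{it/2},\qquad X'=\sum_{q'\asymp Q'}a'_{q'}\,q'^{\,it/2},
\]
with $0\le a_q,a'_q\lesssim r(q)$.

The mean value theorem for Dirichlet polynomials \cite{IK} states that $\int_{t\asymp T}|\sum_{n\le N}c_nn^{it/2}|^2dt\lesssim(T+N)\sum|c_n|^2$. Hence
\[
\int|X|^2\lesssim TQ\ln T,\qquad\int|X'|^2\lesssim TQ'\ln T .
\]
If $T^\delta<U\lesssim T$, the van der Corput derivative tests \cite{Titch} give $Z=O_\delta(UT^{-\delta'})$ for some $\delta'>0$ depending on $\delta$. All such boxes together contribute $O_\delta(T^{3/2-\delta'}\ln^3T)$.

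If $U\le T^\delta$, we treat $ZX$ as one polynomial, of length $O(U^2Q)$. Its squared coefficients sum over solutions of $g_1^2q_1=g_2^2q_2$. Write $g_1=du_1$ and $g_2=du_2$ with $u_1,u_2$ coprime. Then $q_1=ju_2^2$ and $q_2=ju_1^2$. By Eq.~(\ref{rbounds}) the sum is
\[
\lesssim\sum_{d\lesssim U}\Big(\frac Ud\Big)^{2+\eta}\sum_{j\lesssim Qd^2/U^2}r(j)^2\lesssim UQ\ln T .
\]
Thus $\int|ZX|^2\lesssim(T+U^2Q)UQ\ln T$, and the Cauchy--Schwarz inequality gives
\be
B\lesssim T^{3/2}\ln T\,\Big(\frac1U+\frac{UQ}T\Big)^{1/2}.
\ee
By Eq.~(\ref{range}), the last factor sums over dyadic $Q$ to $O(U^{-1/2}\ln2U+1)=O(1)$. There are $O(1+\delta\ln T)$ values of $U$, so these boxes contribute $O(T^{3/2}(\delta\ln^2T+\ln T))$.

\emph{Summation over scales.} Letting $T\to\infty$ and then $\delta\to0$, we have shown that
\be
S=\frac{2\ln^2T}{|\La|}\sum_{\sigma\in\Sigma_Y}h(\sigma)\Phi(\sigma)+T^{3/2}\ln^2T\,\big[O(Y^{-1/2})+o(1)\big].
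\label{S}
\ee
Insert Eq.~(\ref{dyadic}) into Eq.~(\ref{Cpoly}) and apply Eq.~(\ref{S}) to each $W_T$. The weights $T^{1/2}e^{-\eps T/2}\ln^2T$ sum to $O(\eps^{-1/2}\ln^2\eps)$. All but a vanishing share of this sum comes from scales with $\ln T=(1+o(1))\ln\eps^{-1}$. Equation (\ref{shape}) and $|\La|=|G|A$ now give Eq.~(\ref{main}).

\emph{Square and triangle billiards.} Here $\La$ is similar to the Gaussian or the Eisenstein integers, with $\nu=4$ or $6$ units and ramified prime $p_0=2$ or $3$. The split primes are those $\equiv1\pmod 4$ or $\equiv1\pmod 3$, respectively. The remaining primes are inert. Let $\sigma_1$ be the lowest nonzero classical frequency. It is $\pi/a$ for the square and $4\pi/3a$ for the equilateral triangle of side $a$.

By unique factorization, the indices $q$ are the products of split primes. If $q$ has $\omega(q)$ distinct prime factors, it belongs to $\nu2^{\omega(q)}$ rotations, and each $\La_R$ is similar to $\La$ \cite{PBR}. For $(\sigma/\sigma_1)^2=\varrho=\prod p^{e_p}$ this gives
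\[
h_T(\sigma)=\nu^2\sum_{q\le T}\frac{2^{\omega(q)}r(q\varrho)}q,
\]
where $r$ vanishes at nonintegers.

Replace $1/q$ by $q^{-1-\lambda}$ and sum over all $q$. By Eq.~(\ref{h}) and partial summation, the result is asymptotic to $2h(\sigma)/\lambda^2$ as $\lambda\to0^+$. It is also an Euler product. With $x=p^{-1-\lambda}$ and $e=e_p$, its factor at a split prime is
\[
\frac{(e+1)(1-x^2)+2x}{(1-x)^2}\quad(e\ge0),\qquad\frac{2x^{-e}}{(1-x)^2}\quad(e<0).
\]
Dividing by the factors for $e=0$, we obtain
\be
\frac{h(\sigma)}{h(\sigma_1)}=\prod_pt_p,\qquad
t_p=\begin{cases}
1+e_p\,\dfrac{p^2-1}{p^2+2p-1},&p\text{ split},\ e_p\ge0,\\[2mm]
\dfrac{2p^{2+e_p}}{p^2+2p-1},&p\text{ split},\ e_p<0,\\[2mm]
1,&p=p_0,\ e_p\ge0,\ \text{ or }p\text{ inert},\ e_p\in\{0,2,4,\dots\},\\
0,&\text{otherwise}.
\end{cases}
\label{euler}
\ee
Comparison with the square of the Dedekind zeta function of $\K$, whose residue is $L(1,\chi)=\pi/4$ or $\pi/\sqrt{27}$, fixes the normalization:
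\be
h(\sigma_1)=\frac{\nu^2}2L(1,\chi)^2\Big(1-\frac1{p_0}\Big)^2\prod_{p\text{ inert}}\Big(1-\frac1{p^2}\Big)^2\prod_{p\text{ split}}\Big(1-\frac{(2p-1)^2}{p^4}\Big).
\ee
If $\varrho$ is irrational, then $h(\sigma)=0$. Some values of Eq.~(\ref{euler}) are listed in Table \ref{tab}.

\begin{table}[htbp]
\caption{Classical multiplicities and quantum peak weights at $\sigma=\sigma_1\sqrt\varrho$. The limiting height relative to the peak at $\sigma_1$ is $\varrho^{-1/4}h(\sigma)/h(\sigma_1)$.}
\label{tab}
\begin{tabular}{c|ccccc|ccccc}
\hline\hline
&\multicolumn{5}{c|}{Square}&\multicolumn{5}{c}{Equilateral triangle}\\ \hline
$\varrho$&1/13&1/5&2/5&2&5&1/13&1/7&3/7&3&7\\
$d_1(\sigma)/d_1(\sigma_1)$&0&0&0&1&2&0&0&0&1&2\\
$h(\sigma)/h(\sigma_1)$&13/97&5/17&5/17&1&29/17&13/97&7/31&7/31&1&55/31\\
\hline\hline
\end{tabular}
\end{table}

\emph{The fine structure of an arithmetic polygon is therefore the Liouvillian spectrum of its coincidence tori.}

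\section{Conclusions and Remarks}

The leading peaks of the quantum correlation of an integrable polygon lie exactly on the set $\Sigma$ of eigenmodes of its coincidence tori. For an irrational rectangle there is only one such torus, and the LZS duality holds as proposed. It also holds for the circle, up to logarithmic terms.

For the remaining polygons the classical eigenmodes form a discrete subset of a dense set of peaks. Reducing $\eps$ does not suppress the other peaks relative to the classical ones. For the equilateral triangle, the peak at $\sigma_1/\sqrt7$ lies below every nonzero classical frequency, and its height tends to $7^{5/4}/31\approx0.37$ times that of the first classical peak. The classical peaks are also reweighted, with $55/31$ in place of $2$ at $\varrho=7$.

Result 3 gives no rate of convergence. We expect relative corrections of order $1/\ln\eps^{-1}$, so heights measured at moderate $\eps$ may differ noticeably from their limits. Result 2 takes the high-energy limit before $\eps\to0$. We make no claim about the ellipse or about nonintegrable billiards.

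\appendix

\section{Derivation of the trace formula for the circle}

Here $\eps$ is fixed, constants may depend on it, and $k\to\infty$. From Eq.~(\ref{action}),
\[
\partial_uI=\frac{\sin\alpha}\pi,\qquad\partial_mI=-\frac\alpha\pi,\qquad\partial_m^2I=\frac1{\pi u\sin\alpha}.
\]
Define $\tilde k_{mn}$ by $I(\tilde k_{mn},|m|)=n-\mu$, with $\mu=1/4$ for DBC and $\mu=3/4$ for NBC. The uniform enclosures of Bessel zeros in Ref.~\cite{FLPS} imply $I(k_{mn},|m|)=n-\mu+O(1/n)$, uniformly in $m$. Since $I(u,|m|)\asymp u\sin^3\alpha$, this gives
\be
|k_{mn}-\tilde k_{mn}|\lesssim\tilde k_{mn}^{1/3}n^{-4/3}.
\label{zeros}
\ee
The reduction to the levels $\tilde k_{mn}$ follows Ref.~\cite{CdV}.

Put $\varphi(u)=P_\eps(k-u)\chi_0(u/k)$, where $\chi_0$ is smooth, supported in $[1/2,2]$, and equal to one near $1$. Then
\[
\delta\rho_\eps(k)=\sum_{m,n}\varphi(k_{mn})-\frac12\int\varphi(u)\,u\,du+O(1),
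\]
and each derivative of $\varphi$ is $O((1+|u-k|)^{-2})$. For fixed $n$, the levels $\tilde k_{mn}$ with $m\ge0$ are at least one apart, since $d\tilde k/dm=\alpha/\sin\alpha$. By Eq.~(\ref{zeros}), replacing $k_{mn}$ by $\tilde k_{mn}$ therefore costs $O(\sum_nk^{1/3}n^{-4/3})=O(k^{1/3})$.

Use the partition $b_\delta(\alpha)$ of Sec.~V. The zones with $\delta\le k^{-1/4}$ contain only $n\lesssim k^{1/4}$, and contribute $O(k^{1/4})$. In each other zone, Poisson summation in $n$ gives
\be
\sum_{j\in\Z}\sum_m\int\varphi(u)\,b_\delta(\alpha)\,\frac{\sin\alpha}\pi\,e^{2\pi ij(I(u,m)+\mu)}\,du .
\ee
Negative $m$ are included correctly because $I(u,-m)-I(u,m)$ is an integer. The terms $j=0$ cancel the mean density up to $O(k^{1/4})$.

For $j\ne0$, the functions $b_\delta$ and $\sin\alpha$ vary on the scale $k\delta^2\gtrsim\sqrt k$ in both $u$ and $m$. If $|j|\delta>1$ we integrate by parts twice in $u$. In every case the amplitude then has supremum and variation in $m$ of order at most
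\[
\delta\,(1+|j|\delta)^{-2}(1+|u-k|)^{-2}.
\]
The second derivative test \cite{Titch} bounds the exponential sum over any subinterval of the range of $m$ by a constant times
\[
\delta\sqrt k\,\big[(|j|\delta)^{1/2}+(|j|\delta)^{-1/2}\big].
\]
Hence the terms with $|j|>j_0\geq0$ in one zone contribute $O(\delta\sqrt k\,(1+j_0\delta)^{-1/2})$. After division by $\sqrt k$, all but finitely many pairs $(\delta,j)$ thus have an arbitrarily small total, uniformly in $k$.

To each remaining pair with $j>0$ we apply Poisson summation in $m$ and stationary phase. The stationary points are $\alpha=\pi l/j$, and each gives
\[
b_\delta(\alpha)\sqrt{\frac{2u}\pi}\,\frac{\sin^2\alpha}{\sqrt L}\,e^{i(uL+2\pi j\mu+\pi/4)}+O(u^{-1/2}).
\]
Finally, $\int\varphi(u)\sqrt u\,e^{iuL}du=\sqrt k\,[e^{(ik-\eps)L}+o(1)]$. Adding the complex conjugate terms $j<0$ proves Eq.~(\ref{Fcir}).

\section{Existence and positivity of the peak weights}

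Since $q_R\asymp|\beta|^2$ and all terms are nonnegative, we may replace the cutoff in Eq.~(\ref{hT}) by $|\beta|^2\le T$. We have
\[
d_R(\sigma)=\#\{\xi\in\fa_\beta^*:\ |\xi|=\sigma|\beta|\}.
\]
If $\sigma\notin\Sigma$, then $h_T(\sigma)=0$. Otherwise fix a primitive $\beta_0$ and $\xi_0\in\fa_{\beta_0}^*$ with $|\xi_0|=\sigma|\beta_0|$.

\emph{Existence.} We first claim that for any function $\Psi$ on $\cO^2$ that is periodic modulo an integer, the limit
\be
\lim_{T\to\infty}\frac1{\ln^2T}\sum_{0<|x|^2=|y|^2\le T}\frac{\Psi(x,y)}{|x|^2}
\label{periodic}
\ee
exists. Use Eq.~(\ref{param}) for the lattice $\cO$. For fixed $g$, both $\Psi$ and $c$ depend only on residue classes of $\beta$ and $\beta'$. The primitive elements of a residue class have a density. By partial summation, the sum of $|\beta\beta'|^{-2}$ over two classes, restricted to $|x|^2\le T$, is $(\text{const}+o(1))\ln^2T$. The term with given $g$ is $O(g^{-2}\ln^2T)$, so dominated convergence proves the claim.

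Now $h_T(\sigma)$ is a sum over the pairs $(\beta,\xi\beta_0/\xi_0)$. Their two members have equal modulus, and lie in $\cO$ after multiplication by a fixed integer. The summand is $|\beta|^{-2}$ times a periodic weight, restricted to primitive $\beta$. Write that restriction as $\sum_{d\mid\beta}\mu(d)$, with $\mu$ here the M\"obius function. For each $d$ the resulting sum has the form (\ref{periodic}). With $(\sigma/\kappa)^2=n_0/q_0$, Eq.~(\ref{rbounds}) bounds it by a constant times
\[
\sum_{j\le T}\frac{r(j)\,r(d^2n_0q_0j)}{d^2j}\lesssim_\sigma d^{-3/2}\ln^2T .
\]
Dominated convergence proves Eq.~(\ref{h}).

\emph{Positivity.} Put $N=M^2|\beta_0|^2$. For $u_1,u_2\in1+N\cO$ with $|u_1|^2,|u_2|^2\le T^{1/3}$, set
\[
\beta=\beta_0u_1u_2,\qquad\xi=\xi_0u_1\bar u_2 .
\]
Suppose that no rational prime $p\nmid N$ divides $u_1u_2$. Then $\beta$ is primitive and $\fa_\beta=\fa_{\beta_0}$. This lattice and its dual are mapped into themselves by $1+N\cO$. Hence $\xi\in\fa_\beta^*$ and $|\xi|=\sigma|\beta|$. The pair $(\beta,\xi)$ determines $\bar u_2/u_2$, and so determines the primitive element $u_2$ up to sign. Therefore $h_T(\sigma)\gtrsim\sum|u_1u_2|^{-2}$, where the sum is over the pairs satisfying our supposition.

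A prime $p\nmid N$ is odd, and $\cO/p\cO$ is a field or a product of two fields. At most a fraction $4/p^2$ of the residue pairs have $u_1u_2\equiv0$. Imposing the condition for all $p\le P$ thus leaves a sum of at least $(c_0+o(1))\ln^2T$, with $c_0>0$ independent of $P$. A larger prime dividing $u_1u_2$ forces $p^2$ to divide $|u_1|^2|u_2|^2$. Such primes remove at most a constant times
\[
\sum_{p>P}\ \sum_{\substack{n_1,n_2\le T\\ p^2\mid n_1n_2}}\frac{r(n_1)r(n_2)}{n_1n_2}\lesssim\frac{\ln^2T}P .
\]
Taking $P$ large gives $h(\sigma)>0$.

\begin{thebibliography}{99}
\bibitem{LZS} W. T. Lu, W. Zeng, and S. Sridhar, \emph{Duality between quantum and classical dynamics for integrable billiards}, arXiv:nlin/0601022.
\bibitem{Berry} M. V. Berry, Proc. R. Soc. London A \textbf{400}, 229 (1985).
\bibitem{Bog} E. Bogomolny, \emph{Action correlations in integrable systems}, arXiv:chao-dyn/9910036.
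\bibitem{HB} D. R. Heath-Brown, Acta Arith. \textbf{60}, 389 (1992).
\bibitem{BL} P. M. Bleher and J. L. Lebowitz, J. Stat. Phys. \textbf{74}, 167 (1994).
\bibitem{EMM} A. Eskin, G. Margulis, and S. Mozes, Ann. Math. \textbf{161}, 679 (2005).
\bibitem{KMW} W. Kim, J. Marklof, and M. Welsh, arXiv:2601.03209.
\bibitem{CK} R. D. Connors and J. P. Keating, J. Phys. A \textbf{30}, 1817 (1997).
\bibitem{KP} J. Kaczorowski and A. Perelli, \emph{Twists and resonance of $L$-functions, II}, arXiv:1507.07177.
\bibitem{Ivic} A. Ivi\'c, \emph{The Theory of Hardy's $Z$-Function} (Cambridge University Press, 2013).
\bibitem{Ingham} A. E. Ingham, Proc. London Math. Soc. (2) \textbf{27}, 273 (1928).
\bibitem{Heap} W. Heap, \emph{The twisted second moment of the Dedekind zeta function of a quadratic field}, arXiv:1211.2182.
\bibitem{PBR} P. A. B. Pleasants, M. Baake, and J. Roth, \emph{Planar coincidences for $N$-fold symmetry}, arXiv:math/0511147.
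\bibitem{BB} M. Brack and R. K. Bhaduri, \emph{Semiclassical Physics} (Addison-Wesley, 1997).
\bibitem{CJ} J. H. Conway and A. J. Jones, Acta Arith. \textbf{30}, 229 (1976), Theorem 7.
\bibitem{BGS} E. Bogomolny, O. Giraud, and C. Schmit, arXiv:nlin/0101008.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory} (American Mathematical Society, 2004), Theorem 9.1.
\bibitem{Titch} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed. (Oxford University Press, 1986), Chap. V.
\bibitem{FLPS} N. Filonov, M. Levitin, I. Polterovich, and D. A. Sher, arXiv:2402.06956, Corollaries 1.6 and 1.12.
\bibitem{CdV} Y. Colin de Verdi\`ere, arXiv:1104.2233.
\end{thebibliography}

\end{document}
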